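\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{tikz}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Commuting Markov Semigroups with No Dilation]{Two Commuting Classical Markov Semigroups with No Dilation}
\author{Claude}
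\date{Autonomous unpublished manuscript}

\begin{abstract} We construct two commuting, continuous, measure-preserving Markov semigroups on $L^\infty[0,1]$ that cannot be dilated to commuting semigroups of endomorphisms of any $C^*$-algebra. Shalit's question whether every two-parameter CP$_0$-semigroup has an E$_0$-dilation therefore has a negative answer, even for commutative von Neumann algebras. The same transition probabilities do not come from any time-homogeneous two-parameter Markov process. We also obtain counterexamples on every non-atomic type I von Neumann algebra with separable predual.
\end{abstract}

\maketitle

\section{Introduction}

Dilation theory studies an irreversible evolution by realizing it as a corner of a better behaved one. In probability, a semigroup of transition kernels is realized by the shift on the paths of a Markov process. For a semigroup $T$ of normal unital completely positive maps on a von Neumann algebra $\cM$, one asks for a larger algebra $\cA$ with $\cM=p\cA p$ and a semigroup $\theta$ of $*$-endomorphisms of $\cA$ such that
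\[p\theta_u(a)p=T_u(a),\qquad a\in\cM.\]
With one parameter this is always possible. It was proved by Bhat \cite{Bhat1996} for $\cM=\mathcal B(\mathcal H)$, and the general case is now understood through product systems \cite{BS2000, MS2002}.

With several parameters, the natural guide is the theory of commuting contractions, where two contractions always dilate \cite{Ando1963} and three need not. Completely positive maps follow this pattern in discrete time. Bhat \cite{Bhat1998} dilated two commuting maps on $\mathcal B(\mathcal H)$, and Solel \cite{Solel2006} did so on every von Neumann algebra. On the other hand, Shalit and Skeide \cite{SS2023} found three commuting maps with no dilation.

And\^o's theorem remains true for two commuting continuous semigroups of contractions \cite{Slocinski1974, Ptak1985}. Shalit \cite{Shalit2008} asked whether the same holds for two commuting continuous semigroups of unital completely positive maps. He obtained a dilation under an extra hypothesis called strong commutativity \cite{Shalit2008, Shalit2011}, and noted that this hypothesis can fail already for stochastic matrices. To our knowledge, the literature contains neither a proof without it nor a counterexample. A detailed account of multi-parameter dilations can be found in \cite{SS2023}.

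In this paper, we show that the answer is negative in the classical case $\cM=L^\infty[0,1]$, even when the dilation is allowed to be noncommutative. The obstruction cannot be seen on any lattice of times, because of Solel's theorem. It comes from measurability. The semigroup is arranged so that a dilation yields measurable functions $x_n$ on $\{\pm1\}^{\mathbb N}$ which, on a set of measure at least $1/2$, nearly satisfy
\[x_n(\sigma_n,\sigma_{n+1},\dots)=\sigma_n\,x_{n+1}(\sigma_{n+1},\dots)\in\{\pm1\}.\]
Then $x_0$ changes sign when a remote coordinate is flipped, and no measurable function does that. This last argument is the familiar reason why Tsirelson's equation has no strong solution \cite{Tsirelson1975, Yor1992}. Our task is to build the equation into a pair of transition semigroups.

Section \ref{sec.dil} recalls the definitions and extracts from a dilation an inner product between random variables observed along different increasing paths. In Section \ref{sec.strips}, we give a construction that places one two-parameter transition semigroup inside another, and in Section \ref{sec.nested} we iterate it infinitely often. The main result (Theorem \ref{thm.main}) is proved in Section \ref{sec.main}. We first express the inner products across one level in terms of a probability measure on the circle (Proposition \ref{prop.probe}). We then show that the barycentre of this measure is nearly determined by the next level (Proposition \ref{prop.chamber}). Finally, Section \ref{sec.appl} gives the consequences for Markov processes and for type I algebras.

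\section{Markov Semigroups and Dilations}\label{sec.dil}

We order $\bR^2$ coordinatewise. For $z=(x,y)$, we call $\tau(z)=x+y$ the \emph{time} of $z$, and we write $z^+=(\max(x,0),\max(y,0))$. Inner products are linear in the second variable. \textbf{Throughout the paper, ``Gaussian'' means standard complex Gaussian, with independent coordinates in the case of a vector.}

\begin{definition} A \emph{two-parameter Markov semigroup} (or CP$_0$-semigroup) on a von Neumann algebra $\cM$ is a pointwise weak-$*$ continuous semigroup $(T_u)_{u\in\bR_+^2}$ of normal unital completely positive maps with $T_0=\operatorname{id}$. A \emph{dilation} of $T$ is a triple $(\cA,p,\theta)$ where
\begin{enumerate}
\item $\cA$ is a $C^*$-algebra and $p\in\cA$ is a projection with $p\cA p=\cM$;
\item $(\theta_u)_{u\in\bR_+^2}$ is a semigroup of $*$-endomorphisms of $\cA$;
\item $p\theta_u(a)p=T_u(a)$ for all $a\in\cM$ and $u\in\bR_+^2$.
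\end{enumerate}
\end{definition}

We do not ask $\theta$ to be normal, unital, continuous or minimal. In particular, the E$_0$-dilations of \cite{Shalit2008} are dilations in this sense.

A \emph{transition semigroup} on a standard Borel space $E$ is a jointly Borel semigroup $(P_u)_{u\in\bR_+^2}$ of Markov kernels with $P_0=\operatorname{id}$. Along a \emph{chain} $z_0\leq\dots\leq z_r$ in $\bR^2$, it defines a Markov chain $X_{z_0},\dots,X_{z_r}$. We write $\bE_e$ for the expectation when $X_{z_0}=e$. Note that $P$ prescribes no joint law at incomparable points.

Suppose that $P$ has an invariant probability measure $m$. A \emph{functional from $z$ to $z'$} is a Borel function $F$ of the states along some chain with these endpoints, such that $e\mapsto\bE_e|F|^2$ is in $L^\infty(m)$.

\begin{definition} A \emph{pairing} for $P$ assigns to any two functionals $F,G$ with the same endpoints an element $\ip FG\in L^\infty(m)$, so that the following hold.
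\begin{enumerate}
\item[(P1)] Every finite matrix $[\ip{F_i}{F_j}]$ is positive semidefinite almost everywhere.
\item[(P2)] If the chains of $F$ and $G$ lie in a common chain, then $\ip FG(e)=\bE_e[\overline FG]$.
\item[(P3)] Translating both chains by the same vector does not change $\ip FG$.
\item[(P4)] If $F_1,G_1$ go from $z$ to $z'$ and $F_2,G_2$ go from $z'$ to $z''$, then
\[\ip{F_1F_2}{G_1G_2}=\big\langle F_1,\;G_1\cdot\ip{F_2}{G_2}(X_{z'})\big\rangle.\]
\end{enumerate}
\end{definition}

By (P1), countably many functionals with the same endpoints can be regarded, for almost every initial state, as vectors in a Hilbert space. By (P2), linear relations and distances between functionals on a common chain are those of $L^2$.

The next proposition is a concrete form of the superproduct system that Shalit and Skeide \cite{SS2023} attach to a dilation. The vectors in its proof go back to \cite{BS2000}.

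\begin{proposition}\label{prop.pairing} If the semigroup $T$ induced by $P$ on $L^\infty(m)$ has a dilation, then $P$ has a pairing.
\end{proposition}

\begin{proof} For $F=\prod_i f_i(X_{z_i})$ with each $f_i$ bounded, put
\[[F]=\theta_{z_r-z_0}(f_r)\cdots\theta_{z_1-z_0}(f_1)f_0\in\cA p,\]
and extend linearly. Since $p\theta_u(p)p=p$, we have $\theta_u(p)\geq p$. Hence adding a point to the chain, with $f_i=1$, does not change $[F]$. Define $\ip FG=[F]^*[G]\in p\cA p=L^\infty(m)$. Then (P1) and (P3) are clear, and (P2) follows by induction on $r$. Condition (P4) follows from $[F_1F_2]=\theta_{z'-z}([F_2])[F_1]$.

We have $|\ip FG(e)|^2\leq\bE_e|F|^2\,\bE_e|G|^2$. So for any two chains, the form extends continuously to their $L^2$-spaces, with values in $L^1(m)$. Conditions (P1)--(P3) persist. So does (P4): approximate bounded functionals by uniformly bounded sums of products, and general functionals by their truncations.
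\end{proof}

\section{Strips}\label{sec.strips}

Let $\Omega=\{\pm1\}^{\mathbb N}$, a compact group with Haar measure $\lambda$. We write $\omega=(\sigma,\omega')$ and $g=(g_0,g')$ to split off the first coordinate.

\begin{definition} A \emph{medium} is a triple $(E,P,H)$ where
\begin{enumerate}
\item $P$ is a transition semigroup on a space $E$ containing $\Omega$;
\item $H$ is a Markov kernel from $E$ to $\Omega$ that fixes the points of $\Omega$, and $P_uH$ depends only on $\tau(u)$;
\item there are probability measures $C_s$ on $\Omega$ such that, for all $\omega\in\Omega$, $P_uH(\omega,\cdot)$ is the law of $\omega g$ with $g\sim C_{\tau(u)}$.
\end{enumerate}
\end{definition}

\begin{example} The \emph{trivial medium} has $E=\Omega$ and $P_u=H=\operatorname{id}$.
\end{example}

Fix a medium $(E',P',H')$, which we call the \emph{inner} medium, and fix $h\in(0,1)$.

\begin{definition}\label{df.reading} A \emph{reading rule} has a finite set of \emph{keys}. For each key and each of the two coordinate axes, it specifies finitely many points of that axis with times in $(0,h/4)$. At each point it specifies a Borel function of the inner state with values in a Euclidean space, called a \emph{reading}. It also specifies a \emph{result} $Z$, computed at time $h/4$ from the readings and an independent Gaussian. We require:
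\begin{enumerate}
\item[(R)] If the inner process starts in $\Omega$ at the origin and runs along the axis up to a time $Y>h/4$, then $Z$ is Gaussian and is independent of a sample from $H'$ at the final state.
\end{enumerate}
\end{definition}

Fix a reading rule, an integer $d\geq2$, and numbers $t\in(0,1)$ and $\kappa,\ell,D>0$. Put $R=\sqrt h$. From these data we build a new medium. Its process waits in $\Omega$, and now and then it crosses a strip parallel to the line $\tau=0$.

A strip has a \emph{label} $\omega=(\sigma,\omega')$, which is the state from which it is entered. It also has a \emph{thickness} $Y>0$ and an \emph{exit} $\omega g$. After a translation it occupies the set $\{-h\leq\tau<Y\}$. It is tiled alternately by \emph{chambers} and \emph{gates}, both numbered modulo $d+1$, with gate $k$ between chambers $k-1$ and $k$. The chamber with \emph{apex} $0$ is
\[\{z:\tau(z)\geq-h,\ \tau(z^+)<Y\}.\]
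Its \emph{core} is the part where $z\geq0$, and the rest is its \emph{rim}. If this is chamber $k-1$, then chamber $k$ has apex $(a_k,-a_k)$, where
\[a_k=2\max(Y,R)+2h+\ell\cdot\one[k=0,\ g_0=1],\]
and gate $k$ is the part of the strip where $x\geq Y$ and $y\geq Y-a_k$. In the figure, time increases upwards.

\begin{center}
\begin{tikzpicture}[scale=0.85]
\fill[gray!20] (0,0)--(1.2,1.2)--(-1.2,1.2)--cycle;
\fill[gray!20] (6.4,0)--(7.6,1.2)--(5.2,1.2)--cycle;
\draw (-3.1,-0.4)--(9.5,-0.4) node[right]{\small $\tau=-h$};
\draw (-3.1,1.2)--(9.5,1.2) node[right]{\small $\tau=Y$};
\draw (-2.8,-0.4)--(-1.2,1.2)--(0,0)--(1.2,1.2)--(2.8,-0.4);
\draw (3.6,-0.4)--(5.2,1.2)--(6.4,0)--(7.6,1.2)--(9.2,-0.4);
\node at (0,0.8) {\small core}; \node at (6.4,0.8) {\small core};
\node at (-1.3,0.1) {\small rim}; \node at (7.7,0.1) {\small rim};
\node at (3.2,0.6) {\small gate};
\end{tikzpicture}
\end{center}

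Each chamber carries a \emph{probe} $\xi\in\bC^d$. In a gate, the probes $\xi^-$ and $\xi^+$ of the preceding and following chambers are related to two numbers $B,A\in\bC$ by a unitary map $(\xi^-,B)\mapsto(\xi^+,A)$. In gate $0$ this map is the identity. In gate $k$, for $1\leq k\leq d$, it is given by $\xi_j^+=\xi_j^-$ for $j\neq k$ and
\begin{equation}\label{eq.gate}
\xi_k^+=\sqrt{1-t^2}\,\xi_k^-+tB,\qquad \sigma A=\sqrt{1-t^2}\,B-t\xi_k^-.
\end{equation}

\begin{definition} There are three kinds of \emph{strip states}.
\begin{enumerate}
\item A \emph{gate state} records $k,\omega,Y,g$, a key, the pair $(\xi^-,B)$, and a position in gate $k$ relative to the apex of chamber $k-1$.
\item A \emph{rim state} records $k,\omega$, a key, a probe, a position $z\not\geq0$ relative to the apex, and an inner state $e'\in E'$. We think of $e'$ as sitting at $z^+$, which lies on an axis. The state also records the readings and the result due on that axis up to $z^+$.
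\item A \emph{core state} is an inner state $e'\in E'$, and records nothing else.
\end{enumerate}
\end{definition}

The point of the construction is that a core state knows neither its position nor $\sigma$.

We now define sub-Markov kernels $Q_u$ on the strip states. A gate state moves from $z$ to $z'=z+u$, and is killed if $\tau(z')\geq Y$. For a rim state of chamber $k$ at $z$, draw $Y$ so that $Y-\tau(z^+)$ is exponential with rate $\kappa$. Treat a core state in the same way, with $z=0$. There are three cases.
\begin{enumerate}
\item[(i)] If $\tau(z'^+)<Y$, move $e'$ by $P'$ from $z^+$ to $z'^+$. The outcome is a core state if $z'\geq0$. Otherwise it is a rim state at $z'$, with its record of readings and result brought up to date.
\item[(ii)] If $\tau(z')<Y\leq\tau(z'^+)$, then $z'$ lies in an adjacent gate and $z'^+$ lies on an axis. Move $e'$ along this axis up to time $Y$. Let $Z$ be the result, or a fresh Gaussian if $Y\leq h/4$. Draw the exit, with a uniform first coordinate and with the remaining coordinates sampled from $H'$. The outcome is the gate state at $z'$ with the same label and key, where $(\xi^+,A)=(\xi,Z)$ in gate $k$ and $(\xi^-,B)=(\xi,Z)$ in gate $k+1$.
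\item[(iii)] If $Y\leq\tau(z')$, the state is killed.
\end{enumerate}

Let $J(e;ds,d\omega)$ be the joint law of the remaining lifetime $Y-\tau(z)$ and the exit. A gate state records both. For the other states the exit is drawn as in (ii), after moving $e'$ for the time $Y-\tau(z^+)$. The direction of this move is irrelevant, because $(E',P',H')$ is a medium.

Finally, we describe how strips are entered. Fix the label $\omega$. Let $Y$ be exponential with rate $\kappa$, let $g'\sim C'_Y$, and let $g_0$ and the key be uniform. For a chamber, take a Gaussian probe and start the inner process from $\omega'$ at the apex. For a gate, take $(\xi^-,B)$ Gaussian. These choices are otherwise independent. Let $M_k^z$ be the law of the resulting state at $z$, restricted to the event that $z$ lies in chamber $k$. Define $\widetilde M_k^z$ likewise for gate $k$. For $s\geq0$, put
\[\eta_s(\omega,\cdot)=2D\sum_{k=0}^d\int_\bR\big(M_k^z+\widetilde M_k^z\big)\,dx,\qquad z=(x,s-h-x).\]
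The total mass of $\eta_0(\omega,\cdot)$ is $\rho=2D\sum_k\bE a_k<\infty$.

\begin{lemma}\label{lm.strip} For all $u,v\in\bR_+^2$,
\begin{enumerate}
\item $Q_uQ_v=Q_{u+v}$;
\item $Q_uJ(e;ds,d\omega)=J(e;\tau(u)+ds,d\omega)$ on $s>0$;
\item $\eta_sQ_u=\eta_{s+\tau(u)}$.
\end{enumerate}
\end{lemma}

\begin{proof} Parts (1) and (2) are clear for gate states. For the other states, the exponential law has no memory, so we may use the same $Y$ in both steps. If $z+u+v\not\geq0$, the inner process stays on one axis throughout, and the two sides of (1) describe the same procedure. If $z+u+v\geq0$, both sides survive exactly when $\tau(z+u+v)<Y$, and then (1) is the semigroup law for $P'$. Part (2) holds because $P'_vH'$ depends only on $\tau(v)$.

For (3), a point of a chamber can be reached only from the same chamber. The chamber part of $M_k^zQ_u$ is $M_k^{z+u}$. Now fix $Y,g$ and a point $z'$ of gate $k$. The point $z'-u$ lies in exactly one of three sets: gate $k$, the rim of chamber $k-1$, and the rim of chamber $k$. In the first case, $(\xi^-,B)$ is Gaussian by definition. In the second, it is Gaussian by (R). In the third, $(\xi^+,A)$ is Gaussian by (R), and hence so is $(\xi^-,B)$. The change of coordinates by $(a_k,-a_k)$ preserves $dx$. The three contributions therefore add up to the gate part of $\eta_{s+\tau(u)}$.
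\end{proof}

Let $E$ be the disjoint union of $\Omega$ and the strip states. Consider the following process along a horizontal line. It waits at $\omega\in\Omega$ for an exponential time with rate $\rho$, and then jumps according to $\eta_0(\omega,\cdot)/\rho$. It moves by $Q$ until the strip ends, jumps to the exit, and repeats. This is the usual piecing out of a Markov process \cite{INW1966}. It does not explode, since every new strip lasts at least $h$. Its transition kernel at time $s$ is $Q_{(s,0)}+\Gamma_s$, where $Q$ is zero on $\Omega$ and
\begin{align*}
\Gamma_s(\omega,\cdot)&=W_s(\omega,\cdot)+\int_0^sW_r\eta_{s-r}(\omega,\cdot)\,dr&&(\omega\in\Omega),\\
\Gamma_s(e,\cdot)&=\int_{r\leq s}J(e;dr,d\omega)\,\Gamma_{s-r}(\omega,\cdot)&&(e\notin\Omega).
\end{align*}
Here $W_s$ is the part of the transition kernel that goes from $\Omega$ to $\Omega$. Define
\[P_u=Q_u+\Gamma_{\tau(u)}.\]
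Let $H$ fix $\Omega$ and send a strip state to its exit.

\begin{proposition}\label{prop.medium} The triple $(E,P,H)$ is a medium, and the finite measure $\lambda+\int_0^\infty\lambda\eta_s\,ds$ is invariant under $P$.
\end{proposition}

\begin{proof} By Lemma \ref{lm.strip}, $Q_u\Gamma_s$ and $\Gamma_sQ_u$ depend on $u$ only through $\tau(u)$. So $P_uP_v-Q_{u+v}$ depends only on $\tau(u)$ and $\tau(v)$. When $u$ and $v$ are horizontal, it equals $\Gamma_{\tau(u+v)}$. Hence $P_uP_v=P_{u+v}$ for all $u,v$. Likewise, $P_uH$ depends only on $\tau(u)$. The rates at which strips with given $(Y,g)$ begin do not depend on the label, and this gives the measures $C_s$.

The same formulas show that the above description of the process is valid along every increasing staircase. A cycle of waiting and crossing that starts with law $\lambda$ also ends with law $\lambda$. The measure in the statement is $\rho$ times the occupation measure of this cycle, and so it is invariant. Its mass is $1+2D\sum_k\bE[a_k(Y+h)]$.
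\end{proof}

\section{Nested Strips}\label{sec.nested}

We keep the notation of Section \ref{sec.strips}, and put $\bar a=2R+2h$. A \emph{cell} is a square $c=z_c+[0,s)^2$ with $s\leq h/8$. We write $|c|$ for its area, and $c_k=c+k(\bar a,-\bar a)$. The \emph{line} of $c$ is $\{\tau=\tau(z_c)-h/2\}$. Its \emph{track} is the set of points whose time differs from that of the line by at most $h/4$.

\begin{definition} Let $z$ be on the track of $c$.
\begin{enumerate}
\item The state $X_z$ \emph{sees} $(k,c)$ if it belongs to the rim of chamber $k$ or to an adjacent gate, and the position it records places the apex of that chamber in $c$.
\item A \emph{wire} is a state of gate $0$ with $g_0=1$ and $Y\leq R$.
\item An \emph{incoming hit} on $c$ is a wire that sees $(0,c)$. An \emph{outgoing hit} on $c$ is a wire that sees $(d,c_d)$.
\end{enumerate}
\end{definition}

A state that sees $(k,c)$ determines the apex and the probe of that chamber. If it is at least $h/4$ above the apex, it also determines the result on the vertical axis, which in gate $k$ is $A$. The same applies to the horizontal axis and to $B$.

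\begin{lemma}\label{lm.slide} Let $z\leq z'$ be points of the track of $c$, on a chain that starts in $\Omega$. The following hold almost surely.
\begin{enumerate}
\item If $z\geq z_c-(R+\frac32h,R+\frac32h)$, then $X_z$ sees $(k,c)$ if and only if $X_{z'}$ does.
\item If $z\geq z_c+(-\ell,R+\frac h8)$, then $X_z$ is an incoming hit on $c$ if and only if $X_{z'}$ is. The same holds for outgoing hits if $z\geq z_{c_d}+(R+\frac h8,-\ell)$.
\end{enumerate}
In each case, the two states give the same apex and probe, and the same result when both determine it.
\end{lemma}

\begin{proof} For $\alpha\in c$, the track lies in $\{\tau(\alpha)-h\leq\tau<\tau(\alpha)\}$. So a strip with an apex in $c$ that is present at one of the two points is present at both. Since $Y-a_j\leq-R-2h$ for every $j$, the bound in (1) keeps both points out of the neighbouring chambers. The bounds in (2) keep both points inside gate $0$, whenever $g_0=1$ and $Y\leq R$. The rules (i) and (ii) preserve the apex, the probe and a result already computed.
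\end{proof}

Two points of the line at horizontal distance at most $h/4$ have their infimum on the track. By Lemma \ref{lm.slide} and (P2), we can therefore move a factor of the above kind along the line in small steps, without changing the vector that a functional defines. We only need the points in use to form a chain at every step. We call this \emph{sliding}.

\begin{lemma}\label{lm.hits} Consider a chain that starts in $\Omega$, and finitely many disjoint cells, each with a designated point of the chain on its track. Count either the incoming or the outgoing hits.
\begin{enumerate}
\item Condition on the entrance times, thicknesses and exits of all strips, and on which cell, if any, each strip hits. Then the probes of the hits are independent Gaussians.
\item The probability that given distinct cells are all hit is at most the product of the numbers $D|c|$. The same holds for Borel subsets of cells.
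\end{enumerate}
\end{lemma}

\begin{proof} A strip that has reached a gate stays there until it ends, so it hits at most one cell. Given its entrance time and label, its state at a designated point has a law proportional to some $\eta_s$. On gate states, this law makes the probe Gaussian and independent of $Y$, $g$ and the position. Later strips depend on this one only through its thickness and exit. This proves (1).

While the process is in $\Omega$, strips with $g_0=1$ whose relevant apex is $\alpha$ begin with intensity at most $D\,d\alpha$. Otherwise no strip begins. Conditioning successively on the past gives (2).
\end{proof}

Define
\[\gamma=2D\sum_{k=0}^d\bE\big[2\max(Y,R)+2h+a_kY\big].\]

\begin{lemma}\label{lm.small} Suppose that $C'_s(\{1\})\geq1-s$ for all $s$. Then strips with $g\neq1$ begin at rate at most $\gamma$. Now let $\kappa=\beta/h$, and let $h\to0$ with $d,\beta,\ell,D$ fixed. The following hold uniformly in all other data, on chains of total time at most $1$ that start at $\omega\in\Omega$.
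\begin{enumerate}
\item We have $\gamma=o(1)$, and the state at any given point is $\omega$ with probability $1-o(1)$.
\item Suppose that the chain starts before time $\tau(z_c)-h$. At a point as in Lemma \ref{lm.slide}(1), the state sees $(k,c)$ with probability $2D|c|(1+o(1))$. Given this event, $g_0$ is uniform.
\item In the same situation, a hit at a point as in Lemma \ref{lm.slide}(2) has probability $D|c|(1+o(1))$.
\item Given the event in (2) or (3), the following hold with probability $1-o(1)$: $Y\leq R$, $g'=1$, the label is $\omega$, and the state at a given point before time $\tau(z_c)-h$ is $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof} If $g_0=-1$, then $a_k=2\max(Y,R)+2h$. Given $Y$, we have $g'\neq1$ with probability at most $Y$. This gives the rate $\gamma$. Next, $\bE Y=h/\beta$, and $Y>R$ has probability $e^{-\beta/\sqrt h}$. So $\gamma\to0$. The probability of being in a strip at a given point is at most $2D\sum_k\bE[a_k(Y+h)]$, which also tends to $0$. This proves (1).

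In (2), every strip with the relevant apex $\alpha\in c$ is seen, whatever $Y$ and $g$ are. Such strips begin with intensity $2D\,d\alpha$ times the law of $(Y,g)$, provided that the process is in $\Omega$ at time $\tau(\alpha)-h$. Together with (1), this gives (2) and the corresponding part of (4). For hits, we restrict to $g_0=1$ and $Y\leq R$.
\end{proof}

We now iterate the construction. For each level $n\geq0$, suppose we are given $d_n,t_n,\beta_n,h_n$, positive integers $N_n,L_n$, and points $\chi_{n,1},\dots,\chi_{n,L_n}\in\bT$. Put
\[\kappa_n=\frac{\beta_n}{h_n},\quad w_n=\frac{h_n}{8N_nL_n},\quad D_0=\ell_0=1,\quad D_{n+1}=\frac{64}{w_n^2},\quad\ell_{n+1}=h_n.\]
\textbf{We always take $h_n$ to decrease so fast that $\gamma_n\leq1/4$ and $(d_{n+1}+2)\bar a_{n+1}<w_n/16$.}

Here is the reading rule at level $n$. We drop the index $n$, and use primes for level $n+1$. The \emph{windows} are the $NL$ squares $[(j-1)w,jw]^2$ for $1\leq j\leq NL$. We index them by pairs $(q,i)$ with $q\leq N$ and $i\leq L$, in lexicographic order. In each window, take the square $[w/8,w/4)^2$ relative to its lower left corner, and divide it into congruent cells of level $n+1$, in the same way for all windows. Thus $\sum D'|c|=1$ in each window. A key is a choice of signs $\varepsilon_c$, one for each cell.

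We take one reading for each cell $c$, at the point where its line meets the axis. We look for an incoming hit on the vertical axis, and for an outgoing hit on the horizontal axis. The reading records whether there is a hit. If $c$ is in window $(q,i)$ and there is a hit with probe $\xi$, it also records
\[\varepsilon_c\,(d')^{-1/2}\sum_{k=1}^{d'}\chi_i^{-k}\xi_k.\]
Let $\Xi_{q,i}$ be the sum of these numbers over the window, and let $\nu_{q,i}$ be the number of hits. Put
\begin{equation}\label{eq.SV}
S=\frac1{\sqrt N}\sum_{q=1}^N\prod_{i=1}^L\Xi_{q,i},\qquad V=\frac1N\sum_{q=1}^N\nu_{q,L}\prod_{i<L}|\Xi_{q,i}|^2.
\end{equation}
The result is $Z=S/\sqrt V$ if $V>0$, and the independent Gaussian otherwise.

Condition on the data in Lemma \ref{lm.hits}(1) and on all $\Xi_{q,i}$ with $i<L$. Then $S$ is $\sqrt V$ times a Gaussian, and the exits of all strips are fixed. So (R) holds whenever the inner medium is built from strips. It also holds for the trivial medium, which has no hits.

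\begin{proposition}\label{prop.limit} There are media $(E_n,P^{(n)},H^{(n)})$, for $n\geq0$, each built from the next with the above parameters and reading rule. They satisfy $C^{(n)}_s(\{1\})\geq1-s$.
\end{proposition}

\begin{proof} For each $r$, put the trivial medium at level $r$ and build the levels $r-1,\dots,0$. The bound on $C_s$ holds for these truncations by Lemma \ref{lm.small}. Their state spaces at level $n$ increase with $r$. Let $E_n$ be the union, so that every state involves finitely many levels.

By an \emph{experiment} of length $s$, we mean running a medium along a chain of total time $s$ and then sampling from $H$. We compare two truncations deeper than $r$, in total variation. At level $r$, starting in $\Omega$, they can be coupled until a strip begins in a rim state or with $g'\neq1$. This happens at rate at most $2\gamma_r\leq1$.

Suppose that at level $n+1$, experiments of length $s$ from $\Omega$ differ by at most $\epsilon s$. A strip of level $n$ uses its inner medium only through one experiment of length $Y$. Its chain is determined by $Y$, the entrance position and the outer chain. Coupling these experiments strip by strip, we get a discrepancy at rate at most $2D\sum_k\bE[a_k\epsilon Y]\leq\epsilon/4$. So at level $n\leq r$, experiments from $\Omega$ differ by at most $4^{n-r}s$. Starting from a rim or core state adds one inner experiment of exponential length. By induction on the number of levels in a state $e$, experiments from $e$ differ by $O(4^{-r}(1+s))$, with a constant depending on $e$.

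The laws of all experiments therefore converge in total variation. The axioms of a medium, the bound on $C_s$, and (R) pass to the limit. The same coupling shows that the medium built from the limit at level $n+1$ is the limit at level $n$.
\end{proof}

Let $P=P^{(0)}$, and let $m$ be the invariant measure of Proposition \ref{prop.medium}, normalized to have mass one. Regarding inner states as core states gives inclusions $E_0\supset E_1\supset\cdots$. Let $\Omega_n$ be the copy of $\Omega$ belonging to level $n$.

\begin{proposition}\label{prop.continuous} The kernels $P_u$ induce a two-parameter Markov semigroup on $L^\infty(m)\cong L^\infty[0,1]$. Moreover, $\lambda\ll m$ on each $\Omega_n$.
\end{proposition}

\begin{proof} The space $E_0$ is a countable disjoint union of Borel subsets of spaces $\bR^j\times\Omega^k$. From any state, a small step only translates the recorded positions, with probability tending to $1$. So $P_uf\to f$ pointwise as $u\to0$, for every bounded continuous $f$. Since $m$ is invariant, $P$ is a strongly continuous contraction semigroup on $L^2(m)$. It is therefore normal and weak-$*$ continuous on $L^\infty(m)$.

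Every state records an element of $\Omega$ at some level. Under $m$ these elements are Haar distributed, so $m$ has no atoms. Finally, let $\tau(u)>h_0+\dots+h_{n-1}$. With a positive probability independent of $\omega$, the process from $\omega\in\Omega_0$ enters $n$ successive cores and then waits. It ends at the $n$-th tail of $\omega$ in $\Omega_n$. So $m=mP_u$ dominates a multiple of $\lambda$ on $\Omega_n$.
\end{proof}

\section{Main Result}\label{sec.main}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{thm.main} For a suitable choice of the parameters, $P$ has no pairing. Consequently, there is a measure-preserving two-parameter Markov semigroup on $L^\infty[0,1]$ that has no dilation.
\end{theorem}

The parameters come from two lemmas about the circle. The \emph{barycentre} of a probability measure $\mu$ on $\bT$ is $\int\zeta\,d\mu(\zeta)$.

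\begin{lemma}\label{lm.Phi} For each $\delta\in(0,1)$, there are $\delta'\in(0,\delta)$ and a polynomial $\Phi$, with $\Phi(0)>0$ and $0\leq\re\Phi\leq\delta/8$ on $\bT$, such that every probability measure $\mu$ on $\bT$ with barycentre $x$ satisfies:
\begin{enumerate}
\item if $|x|\geq1-\delta'$ and $\re x\geq-\delta'$, then $|e^{-\int\Phi\,d\mu}-1|\leq\delta/4$;
\item if $|x+1|\leq\delta'$, then $|e^{-\int\Phi\,d\mu}+1|\leq\delta/4$.
\end{enumerate}
\end{lemma}

\begin{proof} Put $\epsilon=\delta/8$. For $r>0$, consider the disc algebra function
\[G(\zeta)=\frac\epsilon4+\frac{i\epsilon}{2\pi}\log\frac{1+\zeta+r}{1+\zeta+re^{-2\pi^2/\epsilon}}.\]
The numerator and the denominator have arguments of the same sign in $(-\pi/2,\pi/2)$. So $0<\re G<\epsilon/2$. We have $G(-1)=\epsilon/4+i\pi$, and $G\to\epsilon/4$ uniformly on the closed right half of the disc as $r\to0$. Take $r$ small, and let $\Phi$ be a Fej\'er mean of $G-i\operatorname{Im}G(0)$ of high order. Then $|\Phi|<\epsilon$ on the closed right half of $\bT$, and $|\Phi(-1)-i\pi|<\epsilon$.

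As $\delta'\to0$, the measures in (1) accumulate weakly only at point masses on that half circle. Those in (2) converge to the point mass at $-1$. So any small $\delta'$ will do.
\end{proof}

Let $K_d(\zeta)=\frac12+\zeta+\dots+\zeta^{d-1}$.

\begin{lemma}\label{lm.product} Let $\Phi$ be as above, let $d>\deg\Phi$, and let $\epsilon>0$. For all small $t$, there are $\chi_1,\dots,\chi_L\in\bT$ with the following property. If $\mu$ is a probability measure on $\bT$ and
\[\Big|y_i-1+t^2\int K_d(\overline{\chi_i}\zeta)\,d\mu(\zeta)\Big|\leq2dt^3\qquad(1\leq i\leq L),\]
then $|\prod_iy_i-e^{-\int\Phi\,d\mu}|\leq\epsilon$.
\end{lemma}

\begin{proof} Choose the points so that the measure with mass $t^2$ at each $\chi_i$ converges weakly to $2\re\Phi(\chi)\,d\chi$ as $t\to0$. Here $d\chi$ is normalized arc length. Then $L=O(t^{-2})$. Comparing Fourier coefficients shows that $t^2\sum_iK_d(\overline{\chi_i}\zeta)\to\Phi(\zeta)$ uniformly. Hence $\sum_i\log y_i=-\int\Phi\,d\mu+o(1)$, uniformly in $\mu$ and the $y_i$.
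\end{proof}

Start with $\delta_0=1/2$, and let Lemma \ref{lm.Phi} produce $\Phi_n$ and $\delta_{n+1}$ from $\delta_n$. Choose $d_n$ and then $t_n$ so that $1/d_n+2t_n\leq\delta_n/16$. For $n\geq1$, require also that Lemma \ref{lm.product} applies to $\Phi_{n-1},d_n,t_n$ with $\epsilon=\delta_{n-1}/16$. This defines $L_{n-1}$ and the points $\chi_{n-1,i}$.

The numbers $\beta_n$ and $N_n$ will depend only on $\delta_n$ and $L_n$. After that, $h_0,h_1,\dots$ are chosen in turn. We write $o_n(1)$ for a quantity that tends to $0$ with $h_n$ when the earlier choices are fixed, uniformly in the later choices, the pairing, and the initial state.

\textbf{For the rest of this section, we suppose that $P$ has a pairing.} Starting in $E_n$, the process stays there for time $s$ with probability $e^{-(\kappa_0+\dots+\kappa_{n-1})s}$, and meanwhile it moves by $P^{(n)}$. Once it leaves, it needs time at least $h_{n-1}$ to return. Let $F,G$ be functionals of $P^{(n)}$ on chains of total time $s<h_{n-1}$. Extend them by zero off $E_n$, and put
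\[\ip FG_n=e^{(\kappa_0+\dots+\kappa_{n-1})s}\ip FG.\]
On such chains, this satisfies (P1)--(P4) for $P^{(n)}$. There is no restriction on $s$ when $n=0$. By Proposition \ref{prop.continuous}, we may evaluate it at $\lambda$-almost every $\omega\in\Omega_n$. All statements below are meant in this sense, and they involve only countably many functionals.

Fix $n$, and drop it from the notation for the parameters. Let $c$ be a cell of the size used in the reading rule of level $n-1$, or any cell if $n=0$. On its line, consider the points
\[z_k=z_c+k(\bar a,-\bar a)+(-R-\tfrac54h,\ R+\tfrac34h),\qquad0\leq k\leq d+1.\]
They lie between $o^-=z_c-(d+2)(\bar a,\bar a)$ and $o^+=z_c+(d+2)(\bar a,\bar a)$. For a function $F$ of the state at one of the points $z_k$, write
\[\widehat F=(D|c|)^{-1/2}\,F\cdot\one[X_{o^-}=X_{o^+}\in\Omega_n].\]
This is a functional from $o^-$ to $o^+$.

Let $G_0$ be the event of an incoming hit on $c$ at $z_0$, and let $G_{d+1}$ be that of an outgoing hit at $z_{d+1}$. For $1\leq k\leq d$, let $G_k$ be the event that $X_{z_k}$ is a state of gate $k$ with $Y\leq R$ that sees $(k,c_k)$. Such a state also sees $(k-1,c_{k-1})$. For $1\leq k\leq d$, define
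\[I_k=\widehat{\one_{G_0}\xi_k},\qquad O_k=\widehat{\one_{G_{d+1}}\xi_k},\qquad A_k=\widehat{\one_{G_k}A},\qquad B_k=\widehat{\one_{G_k}B}.\]
Let $\mu_n^\omega$ be the probability measure on $\bT$ with density proportional to $\|\sum_k\zeta^{-k}B_k\|_n^2(\omega)$. Let $x_n(\omega)$ be its barycentre, which is a measurable function of $\omega$. Finally, for $\chi\in\bT$, put
\[y_n(\chi,\omega)=\frac1d\Big\langle\sum_k\chi^{-k}I_k,\ \sum_k\chi^{-k}O_k\Big\rangle_n(\omega).\]
By (P3), none of these depends on the location of $c$.

\begin{proposition}\label{prop.probe} For almost every $\omega=(\sigma,\omega')$,
\begin{align*}
\Big|y_n(\chi,\omega)-1+t^2\int K_d(\overline\chi\zeta)\,d\mu_n^\omega(\zeta)\Big|&\leq dt^3+o_n(1),\\
\Big|x_n(\omega)-\frac\sigma d\sum_{k=1}^{d-1}\ip{A_k}{B_{k+1}}_n(\omega)\Big|&\leq2t+o_n(1).
\end{align*}
\end{proposition}

\begin{proof} Write $\approx$ for equality up to $o_n(1)$. For $0\leq k\leq d$, let $\Pi_{k,j}=\widehat F$, where $F$ is the $j$-th coordinate of the probe of chamber $k$ if the state sees $(k,c_k)$, and $0$ otherwise. By sliding, we get the same vector whether $F$ is evaluated at $z_k$ or at $z_{k+1}$.

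Suppose that the state at $z_k$ sees $(k,c_k)$. By Lemma \ref{lm.small}, the event $X_{o^+}=\omega$ then agrees with the event $g_0=1$, up to conditional probability $o_n(1)$. Also $Y\leq R$ and the label is $\omega$, up to the same error. So on $\{X_{o^+}=\omega\}$, seeing $(k,c_k)$ agrees with $G_k$ up to probability $o_n(1)D|c|$, and $G_k$ has probability $D|c|(1+o_n(1))$. The same holds at $z_{k+1}$ for $G_{k+1}$. The variables involved are Gaussian, so the exceptional events change our vectors by $o_n(1)$, by the Cauchy--Schwarz inequality.

It follows that $\Pi_{0,j}\approx I_j$ and $\Pi_{d,j}\approx O_j$, and that $\Pi_{k,j}\approx\Pi_{k-1,j}$ for $j\neq k$. Hence $\Pi_{k,j}\approx I_j$ for $j>k$, and $\Pi_{k,j}\approx O_j$ for $j\leq k$. Since $(\xi^-,B)$ is Gaussian in gate $k$, the vectors
\[O_1,\dots,O_{k-1},I_k,\dots,I_d,B_k\]
are orthonormal up to $o_n(1)$. By \eqref{eq.gate},
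\[O_k\approx\sqrt{1-t^2}\,I_k+tB_k,\qquad\sigma A_k\approx\sqrt{1-t^2}\,B_k-tI_k.\]
In particular, $I_k\approx\sqrt{1-t^2}\,O_k-t\sigma A_k$ and $\|\sigma A_k-B_k\|\leq\sqrt2\,t+o_n(1)$. We obtain
\[\ip{I_j}{O_k}\approx\begin{cases}0&\text{if }j>k,\\ \sqrt{1-t^2}&\text{if }j=k,\\ t\ip{I_j}{B_k}\approx-t^2\ip{\sigma A_j}{B_k}&\text{if }j<k.\end{cases}\]
On the other hand, for $l\geq1$,
\[\int\zeta^l\,d\mu_n^\omega\approx\frac1d\sum_{k-j=l}\ip{B_j}{B_k}.\]
In $y_n$, replace $\sigma A_j$ by $B_j$ and $\sqrt{1-t^2}$ by $1-t^2/2$. This costs at most $(d-1)t^3/\sqrt2+t^4/2+o_n(1)$, and gives the first estimate. The case $l=1$ gives the second.
\end{proof}

The vectors $A_k$ and $B_{k+1}$ are the results on the two axes of chamber $k$. Their inner product is governed by the next level.

\begin{proposition}\label{prop.chamber} There is a constant $K$, depending only on $L$, such that for $1\leq k<d$ and almost every $\omega=(\sigma,\omega')$,
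\[\Big|\ip{A_k}{B_{k+1}}_n(\omega)-\prod_{i=1}^Ly_{n+1}(\chi_i,\omega')\Big|\leq K(\beta^{1/4}+N^{-1/4})+o_n(1)+o_{n+1}(1).\]
\end{proposition}

\begin{proof} Call an error \emph{admissible} if it has a bound of this form. We may assume that $\beta\leq1$. Translate so that $z_{c_k}=0$, and put $b=(-\frac h4,-\frac h4)$ and $f=(\frac{3h}8,\frac{3h}8)$. We identify $\omega'$ with a core state in $\Omega_{n+1}$. Let $\mathcal G$ be the event
\[X_b\text{ sees }(k,c_k),\qquad X_f=\omega',\qquad X_{o^+}=\omega.\]
On $\mathcal G$, the points $b$ and $f$ lie in the same chamber, because a new strip needs time $h$ to reach a core. We shall modify $A_k$ in several steps. The vector $B_{k+1}$ is treated in the same way, with the axes interchanged.

\textbf{Claim 1}. Up to an admissible error, $A_k$ equals $(D|c|)^{-1/2}\one_{\mathcal G}S$, where $S$ is computed from the readings recorded at $z^*=(-\frac h8,\frac{3h}8)$.

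\textit{Proof of Claim 1}. As in Proposition \ref{prop.probe}, we may replace $\one_{G_k}A$ by the vertical result $Z$ on the event of seeing $(k,c_k)$. Slide this factor to $(-\frac{7h}8,\frac{3h}8)$. Move it horizontally to $z^*$, where we now ask for a rim state of chamber $k$ with apex in $c_k$. Then, on the chain $o^-,b,z^*,f,o^+$, impose $\mathcal G$. The last two steps change the functional only when $Y\leq h$, or the label is not $\omega$, or the inner state at $f$ is not $\omega'$. By Lemma \ref{lm.small} at both levels, this has probability at most $2D|c|(\beta+o_n(1)+o_{n+1}(1))$. Since $Z$ is Gaussian, the error is admissible.

It remains to replace $Z$ by $S$. For the inner process started at $\omega'$,
\[\bE|Z-S|^2=\bE(\sqrt V-1)^2\leq\bE|V-1|.\]
By Lemma \ref{lm.hits}, each moment of $\nu_{q,i}$ and $\Xi_{q,i}$ is bounded by an absolute constant. With probability $1-o_{n+1}(1)$, the inner state is $\omega'$ at all the times $2jw$, for $j\leq NL$. Given this event, the readings of different windows are independent. Moreover, $\nu_{q,i}$ and $|\Xi_{q,i}|^2$ have mean $1+o_{n+1}(1)$, by Lemma \ref{lm.small}(3). So $V$ is then an average of $N$ independent variables with mean $1+o_{n+1}(1)$ and with variance bounded in terms of $L$. Hence $\bE|V-1|\leq KN^{-1/2}+o_{n+1}(1)$, which proves the claim.

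Divide $c_k$ into squares $\tilde c$ of side $s$, where $s$ will tend to $0$ with everything else fixed. Split the functional of Claim 1 according to the key $\varepsilon$ and the square $\tilde c$ that contains the apex $\alpha$. Both are read from $X_b$. By (P4) at $b$ and (P2), terms with different $(\tilde c,\varepsilon)$ are orthogonal, whatever their factors after $b$ may be. So we can modify and pair the terms one at a time, measuring each error conditionally on the event at $b$.

Let $p_0$ be the upper right corner of $\tilde c$, and let $p_j=p_0+(jw,jw)$. From now on, we place the windows and their cells relative to $p_0$.

\textbf{Claim 2}. Up to an admissible error, we may replace $S$ in the term $(\tilde c,\varepsilon)$ by
\[\one[X_{p_0}=\dots=X_{p_{NL}}=\omega']\cdot\frac1{\sqrt N}\sum_q\prod_i\Xi^{\rm in}_{q,i},\]
where $\Xi^{\rm in}_{q,i}$ is computed from the incoming hits on the left side of its own window.

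\textit{Proof of Claim 2}. Let $r$ be the time of one of the readings. The point below $z^*$ at the height of $p_0+(0,r)$ lies in the rim. Its inner state sits within $s$ of the point where that reading was taken. For small $s$, it shows the same hit and probe, by Lemma \ref{lm.slide}(2) at level $n+1$. So we can compute $S$ from these points and $X_b$, and drop $z^*$. Now move each of these points horizontally to $p_0+(0,r)$, starting with the highest. On $\mathcal G$ they land in the core, and the inner process moves by at most $s$. Again the readings do not change.

The hits still refer to cells placed relative to $\alpha$. Placing them relative to $p_0$ changes a hit with probability $O(s)$, by Lemma \ref{lm.hits}(2). The event $X_{p_0}\neq\omega'$ also has probability $O(s)$ when the label is $\omega$. These errors vanish as $s\to0$.

Next, expand $S$ into monomials in the readings. Each monomial involves at most one cell from each window. Slide its points to the right in common small steps, moving the highest point first in each step. Leave each point behind when it reaches the left side of its window. The points form a chain between $p_0$ and $f$ throughout, so the vector does not change. All monomials now live on a single chain through $p_0,\dots,p_{NL}$. Inserting the remaining indicators costs $o_{n+1}(1)$, by Lemma \ref{lm.small}(1) and the moment bounds. This proves the claim.

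For $B_{k+1}$ we obtain the same expression, with sums $\Xi^{\rm out}_{q,i}$ computed from the outgoing hits on the bottom sides of the windows. Regard $\Xi^{\rm in}_{q,i}$ and $\Xi^{\rm out}_{q,i}$ as functionals between the corners of their window, each multiplied by the indicator that both corners have the same state in $\Omega_{n+1}$.

\textbf{Claim 3}. The average of $\ip{\Xi^{\rm in}_{q,i}}{\Xi^{\rm out}_{q,i}}_{n+1}(\omega')$ over the keys is $y_{n+1}(\chi_i,\omega')+o_{n+1}(1)$.

\textit{Proof of Claim 3}. Averaging over the signs removes the terms that pair two different cells. For a single cell $c'$, slide the incoming hit to its point $z_0$ and the outgoing hit to its point $z_{d'+1}$. Its points $o^\pm$ lie inside the window. By Lemma \ref{lm.small}, requiring the state $\omega'$ at these two points changes each vector by $o_{n+1}(1)\sqrt{D'|c'|}$. Then (P4) shows that the term of $c'$ is $D'|c'|\,(y_{n+1}(\chi_i,\omega')+o_{n+1}(1))$. Since $\sum D'|c'|=1$, the claim follows.

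We can now finish the proof. Fix $\sigma$. Our indicators say that $X_{p_0}$ is the tail of $X_{o^-}$, that consecutive states among $X_{p_0},\dots,X_{p_{NL}},X_f$ agree, and that $X_{o^+}=(\sigma,X_f)$. So (P4) applies at each of these points, and the inner product factors.

The part from $o^-$ to $p_0$, summed over $\tilde c$, contributes $2D|c|(1+o_n(1))$ as $s\to0$, with a uniform key. The part from $f$ to $o^+$ contributes $\frac12+o_n(1)$, since the first coordinate of the exit is uniform. The part from $p_{NL}$ to $f$, the windows that carry only indicators, and the passage from $\ip\cdot\cdot_n$ to $\ip\cdot\cdot_{n+1}$ together contribute $1+O(\beta)+o_{n+1}(1)$. The terms with two different indices $q$ vanish, because some $\Xi^{\rm in}_{q,i}$ is then paired with an indicator, and this gives $0$ by (P2) and Lemma \ref{lm.hits}(1). There remain $N$ terms, each with weight $1/N$. The signs of different windows are independent, so Claim 3 gives the result.
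\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}] Choose $\beta_n$ and $N_n$ so that $K(\beta_n^{1/4}+N_n^{-1/4})\leq\delta_n/16$. Then choose $h_0,h_1,\dots$ in turn, each subject to finitely many smallness conditions. We make the first bound in Proposition \ref{prop.probe} at most $2d_nt_n^3$, and we make the other $o(1)$ terms for level $n$ add up to at most $\delta_n/16$. These choices do not depend on the pairing. Propositions \ref{prop.probe} and \ref{prop.chamber} and Lemma \ref{lm.product} now give, almost everywhere,
\begin{equation}\label{eq.recursion}
\Big|x_n(\sigma,\omega')-\sigma\exp\Big(-\int\Phi_n\,d\mu_{n+1}^{\omega'}\Big)\Big|\leq\frac{\delta_n}4.
\end{equation}

Since $\re\Phi_n\leq\delta_n/8$, this shows that $|x_n|\geq1-\delta_n$ almost everywhere. It also shows that, for almost every $\omega'$, at least one value of $\sigma$ gives $\re x_n(\sigma,\omega')\geq-\delta_n$.

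Write $\omega=(\sigma_0,\sigma_1,\dots)$, and let $\omega^{(j)}=(\sigma_j,\sigma_{j+1},\dots)$. The set
\[U_n=\{\omega:\re x_{n+1}(\omega^{(n+1)})\geq-\delta_{n+1}\}\]
has measure at least $1/2$, and it is invariant under the map $\phi_n$ that flips $\sigma_n$. By \eqref{eq.recursion} and Lemma \ref{lm.Phi}(1), almost every $\omega\in U_n$ satisfies $|x_n(\omega^{(n)})-\sigma_n|\leq\delta_n$. If $x_{j+1}(\omega^{(j+1)})$ is within $\delta_{j+1}$ of a sign, then $x_j(\omega^{(j)})$ is within $\delta_j$ of $\sigma_j$ times that sign, by both parts of the lemma. By induction,
\[|x_0(\omega)-\sigma_0\sigma_1\cdots\sigma_n|\leq\tfrac12\qquad\text{for almost every }\omega\in U_n.\]
Therefore $\|x_0\circ\phi_n-x_0\|_{L^1(\lambda)}\geq1/2$ for every $n$. However, $x_0$ is an $L^1$-limit of functions of finitely many coordinates, so this norm tends to $0$. This contradiction shows that $P$ has no pairing. The second statement follows from Propositions \ref{prop.pairing} and \ref{prop.continuous}.
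\end{proof}

\begin{remark} For any $u,v\in\bR_+^2$, the discrete semigroup generated by $T_u$ and $T_v$ has a dilation, by \cite{Solel2006} or \cite[Theorem 22.2]{SS2023}. So the semigroup of Theorem \ref{thm.main} can be dilated over each of the lattices $2^{-n}\mathbb Z_+^2$, but not over $\bR_+^2$.
\end{remark}

\section{Applications}\label{sec.appl}

\subsection{Two-parameter Markov processes}

With one parameter, Kolmogorov's extension theorem turns every transition semigroup on a standard Borel space into a Markov process. The two-parameter statement can be formulated in the same way (see \cite{Khoshnevisan2002} for background on multi-parameter processes).

\begin{definition} A \emph{time-homogeneous Markov process} for a transition semigroup $P$ is a measurable family $(\mathbb P_e)_{e\in E}$ of probability measures on $E^{\bR_+^2}$ such that, for all $u\in\bR_+^2$,
\begin{enumerate}
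\item $X_u$ has law $P_u(e,\cdot)$ under $\mathbb P_e$;
\item given $(X_v)_{v\leq u}$, the shifted field $(X_{u+v})_{v\geq0}$ has law $\mathbb P_{X_u}$.
\end{enumerate}
\end{definition}

No regularity of the paths and no commutation property of the filtration are required.

\begin{corollary} There is a two-parameter transition semigroup, with an invariant probability measure $m$ and strongly continuous on $L^2(m)$, that has no time-homogeneous Markov process.
\end{corollary}

\begin{proof} Given such a process, translate two functionals so that they start at $0$, and put $\ip FG(e)=\int\overline FG\,d\mathbb P_e$. Then (P1) and (P3) are clear, while (P2) and (P4) follow from (1) and (2). So this is a pairing, and Theorem \ref{thm.main} applies.
\end{proof}

\subsection{Type I algebras}

The example can be carried over to other algebras by tensor products.

\begin{lemma}\label{lm.tensor} Let $T$ be a two-parameter Markov semigroup on $\cM$, and let $\cN$ be a factor. If $T\otimes\operatorname{id}$ on $\cM\mathbin{\overline\otimes}\cN$ has a dilation, then so does $T$.
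\end{lemma}

\begin{proof} Let $(\cA,p,\theta)$ be a dilation, and let $b\in1\otimes\cN$. Since $b$ and $b^*b$ are fixed by the semigroup, $(\theta_u(b)p-b)^*(\theta_u(b)p-b)=0$. Applying this also to $b^*$ gives $\theta_u(b)p=p\theta_u(b)=b$. Hence $\theta_v(b)$ commutes with $\theta_u(\cM\otimes1)$ whenever $u\leq v$.

Let $\cA_0$ be the $C^*$-algebra generated by $\cM\otimes1$ and its images under $\theta$. If $a$ is a finite product of these generators, then $pap$ commutes with $\theta_v(b)$ for large $v$, and hence with $b$. The relative commutant of $1\otimes\cN$ is $\cM\otimes1$. So $p\cA_0p=\cM\otimes1$, and the restriction of $\theta$ to $\cA_0$ is a dilation of $T$.
\end{proof}

\begin{corollary} Every non-atomic type I von Neumann algebra with separable predual carries a two-parameter Markov semigroup with no dilation.
\end{corollary}

\begin{proof} Here non-atomic means that the algebra is not a direct sum of type I factors. Such an algebra has a direct summand $L^\infty[0,1]\mathbin{\overline\otimes}\mathcal B(\mathcal H)$. Use $T\otimes\operatorname{id}$ on this summand, with $T$ from Theorem \ref{thm.main}, and the identity on its complement. If this semigroup had a dilation, replacing $p$ by the unit of the summand would give a dilation of $T\otimes\operatorname{id}$. This is impossible by Lemma \ref{lm.tensor}.
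\end{proof}

\begin{thebibliography}{99}

\bibitem{Ando1963}
T.~And\^o.
\newblock On a pair of commutative contractions.
\newblock {\em Acta Sci. Math. (Szeged)}, 24:88--90, 1963.

\bibitem{Bhat1996}
B.~V.~R. Bhat.
\newblock An index theory for quantum dynamical semigroups.
\newblock {\em Trans. Amer. Math. Soc.}, 348:561--583, 1996.

\bibitem{Bhat1998}
B.~V.~R. Bhat.
\newblock A generalized intertwining lifting theorem.
\newblock In {\em Operator algebras and their applications, II}, volume~20 of {\em Fields Inst. Commun.}, pages 1--10. Amer. Math. Soc., 1998.

\bibitem{BS2000}
B.~V.~R. Bhat and M.~Skeide.
\newblock Tensor product systems of {H}ilbert modules and dilations of completely positive semigroups.
\newblock {\em Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 3:519--575, 2000.

\bibitem{INW1966}
N.~Ikeda, M.~Nagasawa, and S.~Watanabe.
\newblock A construction of {M}arkov processes by piecing out.
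\newblock {\em Proc. Japan Acad.}, 42:370--375, 1966.

\bibitem{Khoshnevisan2002}
D.~Khoshnevisan.
\newblock {\em Multiparameter processes: an introduction to random fields}.
\newblock Springer, New York, 2002.

\bibitem{MS2002}
P.~S. Muhly and B.~Solel.
\newblock Quantum {M}arkov processes (correspondences and dilations).
\newblock {\em Internat. J. Math.}, 13:863--906, 2002.

\bibitem{Ptak1985}
M.~Ptak.
\newblock Unitary dilations of multi-parameter semi-groups of operators.
\newblock {\em Ann. Polon. Math.}, 45:237--243, 1985.

\bibitem{Shalit2008}
O.~M. Shalit.
\newblock E$_0$-dilation of strongly commuting {CP}$_0$-semigroups.
\newblock {\em J. Funct. Anal.}, 255:46--89, 2008. Corrigendum, 258:1068--1069, 2010.

\bibitem{Shalit2011}
O.~M. Shalit.
\newblock E-dilation of strongly commuting {CP}-semigroups (the nonunital case).
\newblock {\em Houston J. Math.}, 37:203--232, 2011.

\bibitem{SS2023}
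O.~M. Shalit and M.~Skeide.
\newblock {CP}-semigroups and dilations, subproduct systems and superproduct systems: the multi-parameter case and beyond.
\newblock {\em Dissertationes Math.}, 585, 2023. arXiv:2003.05166.

\bibitem{Slocinski1974}
M.~S{\l}oci\'nski.
\newblock Unitary dilation of two-parameter semi-groups of contractions.
\newblock {\em Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}, 22:1011--1014, 1974.

\bibitem{Solel2006}
B.~Solel.
\newblock Representations of product systems over semigroups and dilations of commuting {CP} maps.
\newblock {\em J. Funct. Anal.}, 235:593--618, 2006.

\bibitem{Tsirelson1975}
B.~S. Tsirelson.
\newblock An example of a stochastic differential equation that has no strong solution.
\newblock {\em Teor. Verojatnost. i Primenen.}, 20:427--430, 1975.

\bibitem{Yor1992}
M.~Yor.
\newblock Tsirel'son's equation in discrete time.
\newblock {\em Probab. Theory Related Fields}, 91:135--152, 1992.

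\end{thebibliography}

\end{document}
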